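\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\rv}{\vee}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\md}{\mathsf d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}

\title[Prescribed principal multiplicities]{Prescribed principal multiplicities and limit shapes of Frobenius parabolic Lie algebras}
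\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_j$ be the multiplicity of $j$ in the principal spectrum of a Frobenius parabolic subalgebra of $\slie_n$. Coll showed that the sequence $h_1,h_2,\ldots$ can contain an arbitrarily long rise. We prove that $h_1>h_2$ always holds and that no other sign is forced: every finite list of integers occurs as $(h_2-h_3,\ldots,h_\ell-h_{\ell+1})$. We also show that parabolics with only four blocks can have arbitrarily many local maxima, and that their rescaled spectra approximate the difference of any two independent identically distributed variables of finite variance. For scaling limits the number four is optimal, since with three blocks every limit is unimodal. Whether each individual three-block spectrum is unimodal remains open.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional complex Lie algebra $\g$ is Frobenius if the form $F([x,y])$ is nondegenerate for some $F\in\g^*$. There is then a unique principal element $\widehat F$ with $F\circ\ad\widehat F=F$. Suppose that $\g$ is a Frobenius seaweed in $\slie_n$, for instance a Frobenius parabolic. Then $\ad\widehat F$ is semisimple with integer eigenvalues. Their multiplicities $h_j$ do not depend on $F$ and satisfy $h_j=h_{1-j}$ \cite{Ooms,GG}, and the eigenvalues form an unbroken string \cite{CHM}. Put
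\[
 p_j=h_j-h_{j+1}\qquad(j\ge1).
\]
The spectrum is unimodal exactly when every $p_j$ is nonnegative.

Duflo asked whether this is always so (see \cite{GILM}), and Coll--Magnant--Wang conjectured strict unimodality \cite{CMW}. Mayers--Russoniello settled several families \cite{MR}. For maximal parabolics, unimodality is due to Giaquinto--Irving--Lauve--Mastnak \cite{GILM} and strict unimodality to Coll \cite{CollMax}.

Coll then disproved the general conjecture \cite{Coll}. His main theorem gives, for each $\ell$, a Frobenius parabolic with $p_j\le1-2(\ell+5)^2$ for $3\le j\le\ell+2$. The number of diagonal blocks in these algebras grows quadratically with $\ell$, and his smallest displayed counterexample has $42$ blocks. He leaves aside the number of local maxima, and asks for the least number of blocks at which unimodality can fail.

Our first result replaces a run of negative differences by an arbitrary list of differences, on the largest possible range.

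\begin{theoremA}
Every Frobenius seaweed in $\slie_n$, $n\ge2$, has $h_1>h_2$. For every $\ell\ge2$ and all integers $d_2,\ldots,d_\ell$, there is a Frobenius parabolic with
\[
 h_j-h_{j+1}=d_j\qquad(2\le j\le\ell).
\]
\end{theoremA}

Thus $h_2,\ldots,h_{\ell+1}$ can be put in any order, with any pattern of ties. Theorem~\ref{thm:ratios} determines the possible limits of $(p_2/p_1,\ldots,p_\ell/p_1)$ as $p_1\to\infty$. It shows in particular that the central multiplicity need not be the largest.

We next bound the number of blocks. The \emph{spectral law} of $\g$ gives mass $h_j/\dim\g$ to $j-\frac12$. Let $\sigma$ be its standard deviation. A \emph{limit shape} of a class of algebras is a weak limit of spectral laws rescaled by $1/\sigma$, along a sequence in the class with $\sigma\to\infty$. Write $\check\mu$ for the reflection of a measure $\mu$.

\begin{theoremB}
Frobenius parabolics with four blocks have the following properties.
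\begin{enumerate}
\item For every probability measure $\mu$ on $\R$ with variance $\frac12$, the measure $\mu*\check\mu$ is a limit shape.
\item For all $s,\ell\ge1$, there is such a parabolic for which $h_1,h_2,\ldots$ contains $s$ rises separated by strict descents. Each rise has at least $\ell$ consecutive steps, and each of these steps has size at least $\ell$.
\end{enumerate}
\end{theoremB}

\begin{theoremC}
Every limit shape of Frobenius parabolics with at most three blocks is unimodal.
\end{theoremC}

Four is therefore the exact threshold for nonunimodal limit shapes. For individual spectra, the least number of blocks asked for in \cite{Coll} is three or four. We do not decide between these two values.

The proof of Theorem~A uses the fold introduced in \cite{Coll}. The new ingredient is a density theorem in $\ell^2(\Z)$ for the histograms to which the fold is applied. Theorem~B uses two twisting operations, interleaved so that two measures evolve almost independently. This mechanism is adapted from the nonuniquely ergodic examples of Keane \cite{Keane} and of Leininger--Lenzhen--Rafi \cite{LLR}, the latter following Gabai. Theorem~C rests on a three-state Markov chain and on the martingale approach to Dobrushin's central limit theorem \cite{SV}.

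Section~\ref{sec:prelim} sets up histograms and the moves on meanders. Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} prove the three theorems in order. Section~\ref{sec:questions} lists what remains open.

\section{Seaweeds, histograms, and winding moves}\label{sec:prelim}

We follow the conventions of \cite{Coll}. Let $\alpha$ and $\beta$ be compositions of $n$; their blocks are called top and bottom blocks. The seaweed $\q(\alpha\mid\beta)$ is spanned by the traceless diagonal matrices, the $E_{ij}$ with $i>j$ in one top block, and the $E_{ij}$ with $i<j$ in one bottom block. Its meander has vertices $1,\ldots,n$. Opposite vertices of each block are joined by nested arcs, drawn above the line for top blocks and below it for bottom blocks.

We use two standard facts. First, the seaweed is Frobenius if and only if its meander is a single path \cite{DK}. In that case choose an integer \emph{potential} $\psi$ which, read from left to right, increases by $1$ along each top arc and decreases by $1$ along each bottom arc. Second, there is a principal element which is diagonal and acts on $E_{ij}$ by $\psi_i-\psi_j$; see \cite{GG,MR} and \cite[Section~2]{Coll}.

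Exchanging top and bottom negates the potential, and so does reversing the order of the vertices. Doing both, a \emph{half-turn}, preserves it. None of these operations changes the multiplicities. A parabolic with $k$ blocks may thus be written $\q(\alpha\mid(n))$, where $\alpha$ has $k$ parts.

The \emph{histogram} of a set $\Gamma$ of vertices is $U_\Gamma=\sum_{i\in\Gamma}z^{\psi_i}$. We write
\[
 P^\rv(z)=P(z^{-1}),\qquad |P|=P(1),\qquad I_m=1+z+\cdots+z^{m-1},\qquad H=\sum_jh_jz^j.
\]
The symmetry of the spectrum reads $H^\rv=z^{-1}H$.

\begin{lemma}\label{lem:identities}
For a Frobenius seaweed,
\begin{equation}\label{eq:G}
 (1+z^{-1})H+2=G:=\sum_\Gamma U_\Gamma U_\Gamma^\rv,
\end{equation}
where $\Gamma$ runs over all top and bottom blocks. If there is one bottom block and the top blocks have histograms $A_1,\ldots,A_k$, then
\begin{equation}\label{eq:Pi}
 p_j=[z^j]\Pi-[z^{-j}]\Pi,\qquad\text{where }\Pi=\sum_{i<i'}A_iA_{i'}^\rv.
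\end{equation}
\end{lemma}

\begin{proof}
A block $\Gamma$ contributes $U_\Gamma U_\Gamma^\rv-|U_\Gamma|$ to $H+H^\rv$, and the diagonal contributes $2(n-1)$. This gives \eqref{eq:G}. In the parabolic case $H=\sum_iA_iA_i^\rv+\Pi-1$, so $H-H^\rv=\Pi-\Pi^\rv$. Now use $h_{-j}=h_{j+1}$.
\end{proof}

\begin{corollary}\label{cor:first}
If $n\ge2$ and the two compositions have $k$ parts altogether, then $p_1\ge k-2\ge1$.
\end{corollary}

\begin{proof}
By \eqref{eq:G},
\[
 p_1+2=[z^0]G-[z^1]G=\tfrac12\sum_\Gamma\|(1-z)U_\Gamma\|_2^2 .
\]
Each $(1-z)U_\Gamma$ has at least two nonzero integer coefficients, so the right side is at least $k$. Also $k\ge3$, because the meander of $\q((n)\mid(n))$ is not a path.
\end{proof}

We denote a Frobenius seaweed with a chosen potential by its list of block histograms $(A_1,A_2,\ldots\mid B_1,B_2,\ldots)$. Empty blocks are allowed. The following moves are the inverses of Panyushev's reduction \cite{Pan}, that is, the winding-up moves of \cite{CMW}. Their effect on histograms of maximal parabolics appears in \cite{GILM,CollMax}.

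\begin{lemma}\label{lem:moves}
Consider the moves
\begin{align}
 (A_1,A_2,A_3,\ldots\mid B_1,\ldots)&\longmapsto
 \bigl(A_1+(1+z^{-1})A_2,\,A_3,\ldots\mid z^{-1}A_2,\,B_1,\ldots\bigr),\tag{S}\\
 (A_1,A_2,\ldots\mid B_1,B_2,\ldots)&\longmapsto
 \bigl((1+z^{-1})A_1-B_1,\,A_2,\ldots\mid z^{-1}A_1,\,B_2,\ldots\bigr),\tag{T}
\end{align}
the second being defined when $|A_1|\ge|B_1|$. Setting $z=1$ gives moves on compositions. For these, the new meander is a single path if and only if the old one is, and in that case the histograms change as displayed.
\end{lemma}

\begin{proof}
For (S), place a reversed copy of the second top block at the far left, with its potential lowered by $1$. Join each copied vertex to its original by a top arc. These arcs, with those of the first top block, form one nested block. Erase the arcs of the second top block and draw them below the copy. Each erased edge has been subdivided into three, and an unmatched middle vertex has acquired a pendant edge.

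For (T), let $a=|A_1|$ and $b=|B_1|$. Apply a half-turn to the first $a$ vertices and to the arcs of the two first blocks, and lower the potential of these vertices by $1$. After them insert $a-b$ vertices, which take over the potentials and the bottom arcs of the old vertices $b+1,\ldots,a$. Join each inserted vertex to its rotated twin by a top arc. This replaces $a-b$ vertices by edges.

Neither move changes the number of components or cycles, and the potential equations hold on every arc.
\end{proof}

Let (S$'$) and (T$'$) denote the same moves with top and bottom exchanged and $z$ replaced by $z^{-1}$. Reversing the vertices, again with $z$ replaced by $z^{-1}$, gives moves at the right-hand end.

We also need the fold \cite[Proposition~3.2]{Coll}. If $\s=\q(\alpha\mid\beta)\subseteq\slie_n$ is Frobenius, $n\ge2$, and the set of all its vertices has histogram $W$, then $\q((2n)\mid(\alpha^{\rm rev},\beta))$ is a Frobenius parabolic with multiplicity polynomial
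\begin{equation}\label{eq:fold}
 H_\s+(1+z)WW^\rv.
\end{equation}
This is the construction in (S), applied to all top blocks at once; the formula then follows from \eqref{eq:G}.

\section{Prescribed differences}\label{sec:A}

In this section $y=1+z^{-1}$ and $\partial=1-z^{-1}$. We identify real sequences on $\Z$ with Laurent series.

\subsection{Segments}
A \emph{segment} is a Frobenius seaweed $\q((1,\alpha)\mid(\beta,1))$ with a potential that vanishes at the first and last vertices. These two vertices are the ends of the path. Every vertex except the last lies on a bottom arc, so the full histogram is $W=1+yT$, where $T$ is the histogram of the left ends of the bottom arcs. We call $T$ the \emph{profile}.

\begin{lemma}\label{lem:segments}
\begin{enumerate}
\item The \emph{spiral} $\q((1,2m)\mid(2m,1))$ of length $m$ is a segment with profile $I_m^\rv$. It has $p_j=4$ for $1\le j<m$.
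\item Segments can be concatenated, and then both their profiles and their multiplicity polynomials add.
\item If $T$ is a profile, so is $1+T^\rv$.
\item If $T$ and $T'$ are profiles, so is $T+T'+yTT'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The path is $1,2m,3,2m-2,\ldots,2,2m+1$. The potential falls along the first $m$ edges and rises along the last $m$. By \eqref{eq:G}, $H=2(1+z)I_mI_m^\rv$.

(2) Identify the last vertex of one segment with the first vertex of the other. The result is $\q((1,\alpha,\alpha')\mid(\beta,\beta',1))$. Two singleton blocks disappear, so \eqref{eq:G} shows that $H$ is additive.

(3) Exchange top and bottom, and add one edge at each end. This gives the segment $\q((1,\beta,2)\mid(2,\alpha,1))$, with histogram $2+z^{-1}W^\rv=1+y(1+T^\rv)$.

(4) Write the two segments as $\s=\q(\alpha\mid\beta)\subseteq\slie_n$ and $\s'=\q((1,\alpha')\mid(\beta',1))$. Consider $\q((\alpha,n\alpha')\mid(n\beta',\beta))$, where $n\alpha'$ and $n\beta'$ are obtained by multiplying all parts by $n$. It has a group of $n$ vertices for each vertex of $\s'$. Each arc of $\s'$ becomes $n$ parallel arcs, which reverse the order within a group.

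The path of $\s'$ has an even number of edges. Hence we obtain $n$ strands, the $i$th of which joins the $i$th vertices of the first and last groups. The first group carries the top arcs of $\s$, and the last group carries its bottom arcs. So the meander is a single path, and the potential along the $i$th strand is $\psi_i+\psi'$. We have obtained a segment with histogram $WW'=1+y(T+T'+yTT')$.
\end{proof}

Although profiles have nonnegative coefficients, their differences are unconstrained in $\ell^2$.

\begin{proposition}[Density]\label{prop:density}
The sequences $c\,\partial T$, with $c>0$ and $T$ a profile, are dense in $\ell^2(\Z)$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the $\ell^1$-closure of the positive multiples of profiles. By Lemma~\ref{lem:segments}(2) it is a convex cone. Apply parts (3) and (4) to $KT$ and $KT'$, divide by $K$ and $K^2$ respectively, and let $K\to\infty$. This shows that $\mathcal T$ is closed under
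\[
 T\mapsto T^\rv\qquad\text{and}\qquad(T,T')\mapsto yTT'.
\]
In particular it contains all $I_m^\rv$ and all $I_m$.

Let $\mathcal D$ be the $\ell^2$-closure of $\partial\mathcal T$; this is the closure of the set in the statement. It is a closed convex cone, hence weakly closed. If $T\in\mathcal T$ is a Laurent polynomial, then $\mathcal T$ contains $yTI_m^\rv$ and $(yT^\rv I_m^\rv)^\rv=zyTI_m$. Applying $\partial$ gives
\[
 yT(1-z^{-m})\in\mathcal D,\qquad yT(z^m-1)\in\mathcal D.
\]
As $m\to\infty$ these converge weakly to $yT$ and $-yT$. The $I_m$ and $I_m^\rv$ span all Laurent polynomials, so $\mathcal D$ contains $y\,\R[z^{\pm1}]$. This subspace is dense in $\ell^2(\Z)$, since $y$ has only one zero on the unit circle.
\end{proof}

For the same reason, multiplication by $y$ has dense range. Hence, for each fixed $b\in\R$, the sequences $y(c\,\partial T+b)$ are also dense.

\subsection{The differences of a folded segment}
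For $w\in\ell^2(\Z)$ let $\omega_i=\sum_kw_kw_{k+i}$, and define
\begin{equation}\label{eq:Q}
 Q_j(w)=\omega_0+2\omega_1+\cdots+2\omega_{j-1}+\omega_j
 =\frac1\pi\int_0^\pi|w(e^{i\theta})|^2(1+\cos\theta)\frac{\sin j\theta}{\sin\theta}\,d\theta .
\end{equation}
Since $|1-e^{-i\theta}|^2(1+\cos\theta)=2\sin^2\theta$, we have
\[
 Q_j(\partial W)=[z^{j-1}]WW^\rv-[z^{j+1}]WW^\rv .
\]
By \eqref{eq:fold}, the fold of a segment $\s$ with histogram $W$ therefore has
\begin{equation}\label{eq:pfold}
 p_j=p_j(\s)+Q_j(\partial W).
\end{equation}

Fix $\ell\ge2$ and put $Q=(Q_2,\ldots,Q_\ell)$. This continuous quadratic map has three properties that we need.

First, $Q:\ell^2(\Z)\to\R^{\ell-1}$ is onto. Given reals $t_2,\ldots,t_\ell$, take $t_1$ large and choose a real sequence $w$ with
\[
 |w(e^{i\theta})|^2=2(1-\cos\theta)\sum_{k=1}^\ell t_k\frac{\sin k\theta}{\sin\theta}\ge0 .
\]
Then $Q_j(w)=t_j$ by orthogonality.

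Second, $Q$ is invariant under shifts, and $Q(w+w')=Q(w)+Q(w')$ when the supports of $w$ and $w'$ are at distance greater than $\ell$.

Third, define integer vectors $u_0=Q(y)$ and $u_3,\ldots,u_{\ell+1}$ by
\[
 Q\bigl(y(k+k'z^{-b})\bigr)=(k^2+k'^2)u_0+kk'u_b .
\]
The cross term in the autocorrelation has coefficients $1,2,1$ at the lags $b-1,b,b+1$. Thus the $Q_j$-coordinate of $u_b$ is $0$ for $j<b-1$ and $1$ for $j=b-1$. Hence $u_3,\ldots,u_{\ell+1}$ form a basis of $\Z^{\ell-1}$.

\begin{proof}[Proof of Theorem~A]
The first assertion is Corollary~\ref{cor:first}. For the second, density will bring us near the target, and the lengths of a fixed number of spirals will correct the error exactly.

By Proposition~\ref{prop:density} and the surjectivity of $Q$, there are $c>0$ and a segment $\s$ with profile $T$ such that
\begin{equation}\label{eq:box}
 v:=Q\bigl(y(c\,\partial T+5(\ell-1))\bigr)+\tfrac73(\ell-1)u_0
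 \ \in\ \Bigl\{-\sum_{b=3}^{\ell+1}t_bu_b:0<t_b<1\Bigr\}.
\end{equation}

Let $K=2^s$. For each $b\in\{3,\ldots,\ell+1\}$ and each $e\in\{0,\ldots,2s-1\}$, take a pair of bunches of spirals, of sizes $2^{\lfloor e/2\rfloor}$ and $2^{\lceil e/2\rceil}$. The spirals within a bunch will have equal lengths. There are $M=5(\ell-1)(K-1)$ spirals in all, and the squares of the bunch sizes sum to $\frac73(\ell-1)(K^2-1)$.

Concatenate these spirals, of lengths $m_1,\ldots,m_M$, with $\lfloor cK\rfloor$ copies of $\s$. The resulting histogram $W$ satisfies
\[
 \partial W=w_K-y\sum_{i=1}^Mz^{-m_i},\qquad
 w_K=1-z^{-1}+y\bigl(\lfloor cK\rfloor\partial T+M\bigr).
\]
Select any subset of the pairs $(b,e)$. In a selected pair, let the two lengths differ by $b$. Let the lengths of any other two bunches differ by more than $\ell+1$. Take all lengths greater than $\ell$, and so large that the two terms of $\partial W$ have supports at distance greater than $\ell$.

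Now fold. Each selected pair contributes $2^eu_b$, so \eqref{eq:pfold} and Lemma~\ref{lem:segments} give
\[
 (p_2,\ldots,p_\ell)=v_K+\sum_bn_bu_b .
\]
Here the $n_b$ are arbitrary integers in $[0,K^2)$, whose binary digits record the selection, and
\[
 v_K=\lfloor cK\rfloor\bigl(p_j(\s)\bigr)_{j=2}^\ell+4M(1,\ldots,1)+Q(w_K)+\tfrac73(\ell-1)(K^2-1)u_0
\]
is an integer vector that does not depend on the selection.

As $K\to\infty$ we have $v_K/K^2\to v$. By \eqref{eq:box}, for large $K$ the integer vector $(d_2,\ldots,d_\ell)-v_K$ has all its coordinates in the basis $(u_b)$ strictly between $0$ and $K^2$. These coordinates are integers, and we take them as the $n_b$.
\end{proof}

\subsection{The size of the differences}
Let $\mathcal K_\ell\subset\R^{\ell-1}$ be the convex hull of the curve $(\sin j\theta/\sin\theta)_{j=2}^\ell$, $0\le\theta\le\pi$. It is the classical coefficient body of typically real functions.

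\begin{theorem}\label{thm:ratios}
For every Frobenius seaweed with $n\ge2$,
\[
 \left(\frac{p_j-2(-1)^j}{p_1+2}\right)_{j=2}^{\ell}\in\mathcal K_\ell .
\]
Conversely, each point of $\mathcal K_\ell$ is the limit of $(p_j/p_1)_{j=2}^\ell$ along a sequence of Frobenius parabolics with $p_1\to\infty$. In particular, $h_3>h_1$ occurs.
\end{theorem}

\begin{proof}
Put $\tilde p_0=0$ and $\tilde p_j=p_j-2(-1)^j$ for $j\ge1$. By \eqref{eq:G}, $\tilde p_{j-1}+\tilde p_j=[z^{j-1}]G-[z^j]G$. The solution of this recursion is
\[
 \tilde p_j=\frac1\pi\int_0^\pi G(e^{i\theta})(1-\cos\theta)\frac{\sin j\theta}{\sin\theta}\,d\theta .
\]
Since $G\ge0$ on the unit circle, the first claim follows.

Conversely, folding $K$ concatenated copies of a segment gives $p_j=K^2Q_j(y\,\partial T)+O(K)$. By Proposition~\ref{prop:density}, the normalized measures $|y\,\partial T|^2(1+\cos\theta)\,d\theta$ are weakly dense among probability measures on $[0,\pi]$. Now use \eqref{eq:Q}. The point $\theta=\pi$ gives $p_2/p_1\to-2$, so that $h_1-h_3=p_1+p_2$ is eventually negative.
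\end{proof}

\section{Four blocks}\label{sec:B}

We work with Frobenius seaweeds of the form
\[
 [A,C,C',A']=(A,\ C+C',\ A'\mid A+C,\ C'+A'),
\]
where $A,C,C',A'$ are the histograms of four consecutive intervals of vertices. The starting point is $[0,1,z,0]=\q((2)\mid(1,1))$.

The move (T$'$) replaces $A$ by $z(A+C)$. The move (S) followed by (S$'$) replaces $(A,C)$ by $(z(A+C),\,A+C+z^{-1}(C+C'))$. Both leave $C'$ and $A'$ unchanged. A \emph{left step of length $m$} consists of $m-1$ moves (T$'$), followed by (S) and (S$'$). It produces
\[
 \widetilde A=z^mA+zI_mC,\qquad \widetilde C=z^{-1}(\widetilde A+C+C').
\]
A \emph{right step} is the mirror image. It exchanges the roles of primed and unprimed letters, and of $z$ and $z^{-1}$. The inequalities $|A|\le|C|$ and $|A'|\le|C'|$ are preserved by all steps. Thus a left step and a right step give, respectively,
\begin{equation}\label{eq:steps}
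 \widetilde C=I_mC+z^{-1}C'+E,\qquad \widetilde C'=I_m^\rv C'+zC+E',
\end{equation}
where $E$ and $E'$ have nonnegative coefficients, $|E|\le2|C|$, and $|E'|\le2|C'|$.

Let $N\to\infty$. We shall perform a fixed finite sequence of steps, each of length $O(N^2)$, so that all potentials are $O(N^2)$. Say that $P=\sum P_iz^i$, depending on $N$, has \emph{shape} $\mu$ if $|P|^{-1}\sum P_i\delta_{i/N^2}$ converges weakly to $\mu$. Let $\upsilon$ be the uniform law on $[0,1]$. Call a pair $(\mu,\mu')$ \emph{attainable} if some such sequence of steps gives $C$ and $C'$ of shapes $\mu$ and $\mu'$, with $|C'|/|C|\asymp N$. A single right step of length $N$ shows that $(\delta_0,\delta_0)$ is attainable.

\begin{lemma}\label{lem:rounds}
If $(\mu,\mu')$ is attainable and $\kappa>0$, then the following pairs are attainable:
\[
 (\mu*\upsilon,\ \mu'*\check\upsilon)\quad\text{(drift)},\qquad
 \Bigl(\frac{\kappa\mu+\mu'}{\kappa+1},\ \mu'\Bigr)\quad\text{(mixing)}.
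\]
\end{lemma}

\begin{proof}
For drift, take a left step and then a right step, both of length $N^2$. In each formula of \eqref{eq:steps}, the first term outweighs the others by a factor of order $N$. Both masses are multiplied by $(1+o(1))N^2$.

For mixing, take a left step of length $m=\lceil\kappa|C'|/|C|\rceil\asymp N$. Then $I_mC$ has shape $\mu$ and mass $\sim\kappa|C'|$, while $E$ is negligible. So $\widetilde C$ has the stated shape and mass $\sim(\kappa+1)|C'|$. A right step of length $N$ now restores the ratio of the masses and leaves the shape of $C'$ unchanged.
\end{proof}

\begin{lemma}\label{lem:closing}
Let $(\mu,\mu')$ be attainable, and let $f$ be the density of $\mu*\check\mu*\upsilon*\check\upsilon*\upsilon*\check\upsilon$. There are Frobenius parabolics with four blocks, depending on $N$, whose spectral laws rescaled by $N^{-2}$ have uniformly bounded support and converge to $f(x)\,dx$. Moreover, there are numbers $\Delta_N\to\infty$ such that, uniformly in $j\ge1$,
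\begin{equation}\label{eq:slope}
 p_j/\Delta_N=-f'(j/N^2)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=N^2$ and take one more left step of length $m$. Now $A$ and $C$ have shape $\mu*\upsilon$, and $|A'|\le|C'|=o(|C|)$. Hence $D=A+C+C'+A'$ has shape $\mu*\upsilon$.

Apply (S$'$) once and then (T$'$) $m$ times. The result has one bottom block and the four nonempty top blocks
\[
 A_1=z^{m+1}(C'+A')+zI_mD,\qquad A,\qquad C+C',\qquad A'.
\]
The sum in \eqref{eq:G} is dominated by $A_1$ and by the bottom block $A_1+D$. Both have shape $\mu*\upsilon*\upsilon$. This proves the convergence of the spectral laws.

Let $\nu=\mu*\check\mu*\upsilon*\check\upsilon$ be the shape of $DD^\rv$. It has no atoms, so every coefficient of $DD^\rv$ is $o(|D|^2)$, uniformly. In \eqref{eq:Pi}, the polynomial $\Pi$ is $zI_mDD^\rv$ plus four products, each bounded coefficientwise by a shift of $DD^\rv$. Therefore, with $x=j/N^2$,
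\[
 p_j/|D|^2=\nu([x-1,x])-\nu([x,x+1])+o(1)
\]
uniformly in $j$. The main term is $-f'(x)$, because $f$ is the density of $\nu*\upsilon*\check\upsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\mu_*=\sum_{i=0}^sw_i\delta_{x_i}$ be a probability measure with $s\ge1$, positive weights, and integers $x_0>\cdots>x_s$. Fix a positive integer $t$ and start from $(\delta_0,\delta_0)$. For $i=1,\ldots,s$ in turn, perform $t(x_{i-1}-x_i)$ drifts and then one mixing with $\kappa=(w_0+\cdots+w_{i-1})/w_i$.

The first measure of the resulting pair is
\[
 \sum_{i=0}^sw_i\;\check\upsilon^{*t(x_0-x_i)}*\upsilon^{*t(x_i-x_s)} .
\]
Its $i$th component has mean $t\bigl(x_i-\frac12(x_0+x_s)\bigr)$ and variance $O(t)$. Let $f_t$ be the corresponding density in Lemma~\ref{lem:closing}. As $t\to\infty$, the law $f_t(x)\,dx$ rescaled by $1/t$ converges to $\mu_**\check\mu_*$, together with its variance.

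By Lemma~\ref{lem:closing}, each $f_t$, rescaled to have variance $1$, is a limit shape. The set of limit shapes is weakly closed, by a diagonal argument. Hence $\mu_**\check\mu_*$, rescaled to variance $1$, is a limit shape. Affine images of the measures $\mu_*$ with variance $\frac12$ are weakly dense among all laws of variance $\frac12$. This proves (1).

For (2), take $\mu_*$ uniform on $\{0,\ldots,s\}$. Then $\mu_**\check\mu_*$ is supported on the integers and has atoms at $1,\ldots,s$. For large $t$ and each $i=1,\ldots,s$, the average of $f_t$ over the interval of radius $t/8$ about $ti$ exceeds its averages over the intervals of radius $t/8$ about $t(i\pm\frac12)$. By the mean value theorem there are points
\[
 0<a_1<b_1<\cdots<a_s<b_s\qquad\text{with}\qquad f_t'(a_i)>0>f_t'(b_i).
\]
Fix $t$ and let $N\to\infty$. Since $f_t'$ is continuous, \eqref{eq:slope} gives a constant $c>0$ and, near each $a_iN^2$, at least $cN^2$ consecutive indices with $p_j\le-c\Delta_N$. It also gives $p_j>0$ near each $b_iN^2$.
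\end{proof}

\section{Three blocks}\label{sec:C}

We use three classical facts \cite[Chapter~1]{DJ}. Weak limits of unimodal laws are unimodal. If $\eta$ is unimodal, then so is $\eta*\check\eta$ (Hodges--Lehmann). Convolutions of symmetric unimodal laws are unimodal (Wintner).

\subsection{A recursion with three components}
A \emph{state} is a Frobenius seaweed
\[
 \langle L,X,R\rangle=(L+X,\ R\mid L,\ X+R),\qquad X\ne0,
\]
where $L,X,R$ are the histograms of three consecutive intervals of vertices. A half-turn exchanges $L$ and $R$.

\begin{lemma}\label{lem:words}
Up to a common monomial factor, every state is obtained from $\langle0,1,0\rangle$ by a word in the operations
\begin{gather*}
 \ma:\ L\mapsto z^{-1}(L+X),\qquad \mb:\ R\mapsto z^{-1}(X+R),\qquad \mc:\ X\mapsto z(L+X+R),\\
 \md:\ \langle L,X,R\rangle\mapsto\langle(L+X)^\rv,\ z(L+X+R)^\rv,\ (X+R)^\rv\rangle .
\end{gather*}
Up to a monomial factor and $\rv$, every block histogram of a Frobenius parabolic with two or three blocks is the first component of a state.
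\end{lemma}

\begin{proof}
The operation $\ma$ is (T), and $\mb$ is its conjugate by the half-turn. Next consider $(A_1,A_2\mid B_1,B_2)$, and put $U=A_1+A_2$. Applying (S$'$) and then the right-hand version of (S) gives, in succession,
\begin{equation}\label{eq:twomoves}
 (zB_2,\ A_1,\ A_2\mid U+zB_2),\qquad(zB_2,\ U+zA_1\mid U+zB_2,\ zA_1).
\end{equation}
Exchange top and bottom, multiply by $z$, and make a half-turn. The second seaweed becomes $\langle A_1^\rv,zU^\rv,B_2^\rv\rangle$. If we start from $\langle L,X,R\rangle$, this is $\md$. If we start from the same state with top and bottom exchanged, it is $\mc$. By Lemma~\ref{lem:moves}, all four operations preserve the single-path property in both directions.

Now take a state with sizes $(l,x,r)$. If $l\ge x$ or $r\ge x$, undo $\ma$ or $\mb$. Otherwise there are four cases.
\begin{itemize}
\item If $l+r>x$, the state comes by $\md$ from the sizes $(x-r,\,l+r-x,\,x-l)$.
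\item If $0<l+r<x$, it comes by $\mc$ from $(l,\,x-l-r,\,r)$.
\item If $l+r=x$, it would come by $\mc$ from $(l,0,r)$ with $l,r>0$. That meander is disconnected, so this case does not occur.
\item If $l+r=0$, then $x=1$.
\end{itemize}
Each reduction lowers the total size, which proves the first assertion.

Each block $L$, $R$, $L+X$, $X+R$ of a state becomes, up to a monomial, a first component after a half-turn, the operation $\ma$, or both. A two-block parabolic is a state with $L=0$. For a three-block parabolic, reverse the vertices if necessary so that the first block has size less than $n/2$. It then has the first form in \eqref{eq:twomoves}, for a Frobenius seaweed $(A_1,A_2\mid B_1,B_2)$ with nonempty blocks. Connectedness gives $|A_1|\ne|B_1|$, so this seaweed is a state up to exchange of top and bottom. This accounts for the three top blocks. Finally, $z(U+zB_2)^\rv$ is a block of the state $\langle A_1^\rv,zU^\rv,B_2^\rv\rangle$.
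\end{proof}

\subsection{The Markov chain}
Fix a word whose final first component is nonzero. Draw three nodes $L,X,R$ at each time. For each letter, join an old node to a new one whenever the old component occurs in the formula for the new component.

The final first component is then a generating function for the paths from the initial node $X$ to the terminal node $L$. The exponent $S$ of a path is a sum of one term in $\{0,\pm1\}$ for each letter; the sign of the term is reversed once for each later $\md$. We choose a path uniformly at random. Its nodes form a Markov chain.

At any time, $|L|,|X|,|R|$ count the partial paths arriving at the three nodes. Let $f_L,f_X,f_R$ count the continuations from these nodes to the terminal node. At the end of the word this triple is $(1,0,0)$. Read backwards, the letters act as follows:
\begin{itemize}
\item $\ma$ adds $f_L$ to $f_X$, and $\mb$ adds $f_R$ to $f_X$;
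\item $\mc$ adds $f_X$ to both $f_L$ and $f_R$;
\item $\md$ replaces the triple by $(f_L+f_X,\ f_L+f_X+f_R,\ f_X+f_R)$.
\end{itemize}
In particular, $f_L=f_R+1$ at all times.

Delete every $\mb$ at which $f_R=0$, every $\mc$ at which $f_X=0$, and then any initial letters $\mc$. This changes $S$ only by a constant. The word now neither begins nor ends with $\mc$, and $f_R\ge f_L/2$ at every $\mb$.

Cut the word into \emph{runs}. These are the maximal strings in $\ma$ and $\mb$, the maximal strings of $\mc$, and the single letters $\md$. The following inequalities are read off from the letter adjacent to the given position, or from the initial and terminal values:
\begin{enumerate}
\item[(i)] at the start of an $\ma\mb$-run, $|L|,|R|\le|X|$, and at its end, $f_X\le2f_L$;
\item[(ii)] at the start of a $\mc$-run, $|X|\le|L|+|R|$;
\item[(iii)] just before any letter other than $\mc$, $f_X\ge f_L/2$.
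\end{enumerate}
Let $m_i$ be the length of the $i$th run, $s_i$ the node reached at its end, and $\xi_i$ its contribution to $S$. Thus $|\xi_i|\le m_i$.

\begin{lemma}\label{lem:chain}
There are absolute constants $K$ and $\rho<1$ with the following properties.
\begin{enumerate}
\item If $j\ge i$ and $\varphi$ depends only on the path from $s_j$ onwards, then $\E[\varphi\mid s_i]$ varies by at most $K\rho^{j-i}\sup|\varphi|$ as $s_i$ varies.
\item For each run with $m_i>8$ there are a law $\eta_i$ and an event of probability at least $1-8/m_i$ such that, given this event and $s_{i-1}$, the law of $\xi_i$ is $\eta_i$. Up to reflection, $\eta_i$ is supported on $\{1,\ldots,m_i\}$ and has nonincreasing masses there.
\item $\sum_i\max(m_i^2-4,0)\le K\Var S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a $\mc$-run, or a $\md$ followed by a letter other than $\mc$. By (iii), it takes every node to $X$ with probability at least $\frac15$. Two $\ma\mb$-runs are never adjacent, so any three consecutive runs include a run of this kind. Hence two copies of the chain can be coupled with probability at least $\frac15$ in every three runs.

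(2) In the counts below, sizes are taken at the start of the run and the numbers $f$ at its end. Suppose the run has $m$ letters $\ma$ and $m'$ letters $\mb$. The number of paths that enter at $X$ and leave at $L$ or $R$ is
\[
 |X|(mf_L+m'f_R)\ge\tfrac12|X|m_if_L .
\]
By (i), there are at most $4|X|f_L$ other paths. On the former paths, $\pm\xi_i$ has generating function proportional to $z(f_LI_m+f_RI_{m'})$.

In a $\mc$-run, $(|L|+|R|)m_if_X$ paths enter at $L$ or $R$ and leave at $X$. By (ii) and (iii), there are at most $3(|L|+|R|)f_X$ others. On the former paths, $\pm\xi_i$ is uniform on $\{1,\ldots,m_i\}$ for either entry node.

(3) Given all the $s_i$, the $\xi_i$ are independent. Therefore
\[
 \Var S\ge\sum_i\E\Var(\xi_i\mid s_{i-1},s_i).
\]
Let $m_i\ge3$. By the counts in (2), with probability at least $\frac1{20}$ the pair $(s_{i-1},s_i)$ makes $\xi_i$ uniform on at least $m_i/2$ consecutive integers. For an $\ma\mb$-run, use the paths from $X$ to the node of the more frequent letter. The conditional variance is then at least $(m_i^2-4)/48$.
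\end{proof}

\subsection{Scaling limits}

\begin{proposition}\label{prop:limit}
Consider a sequence of words and numbers $\sigma\to\infty$ with $\Var S=O(\sigma^2)$. Let $S'$ be an independent copy of $S$. Every weak limit of $(S-S')/\sigma$ is unimodal.
\end{proposition}

\begin{proof}
We separate a bounded number of long runs and show that the rest contribute an approximately independent Gaussian. Below, $K$ denotes constants that may depend on the bound for $\Var S/\sigma^2$, and $K_t$ denotes constants that may also depend on $t$.

Pass to a subsequence along which, for every $k$, the $k$th largest of the numbers $m_i/\sigma$ converges to some $\lambda_k$. (Missing terms count as zero.) Lemma~\ref{lem:chain}(3) gives $\sum\lambda_k^2<\infty$, and so $k\lambda_k^2\to0$.

Fix $\gamma\in(0,1)$. We can then choose $k\ge0$ and $\varepsilon>0$, with $(k+1)\varepsilon^2\le\gamma^2$, such that the set $\Lambda$ of the $k$ longest runs satisfies
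\[
 m_i\to\infty\quad(i\in\Lambda),\qquad m_i\le\varepsilon\sigma\quad(i\notin\Lambda)
\]
far along the sequence. Indeed, if only finitely many $\lambda_k$ are positive, let $k$ be their number and take $\varepsilon$ small. Otherwise take $k$ large and $\varepsilon=2\lambda_{k+1}$.

Let $\mathcal F_i$ be generated by the path up to $s_i$. Put
\[
 S_0=\sum_{i\notin\Lambda}\xi_i,\qquad
 Y_i=\E[S_0\mid\mathcal F_i]-\E[S_0\mid\mathcal F_{i-1}],\qquad
 g_i=\sigma^{-2}\E[Y_i^2\mid\mathcal F_{i-1}].
\]
By Lemma~\ref{lem:chain}(1), $|Y_i|\le K\varepsilon\sigma$. By the Markov property, $g_i$ is a function of $s_{i-1}$. Parts (1) and (3) of the lemma give
\[
 \Var(S-S_0)\le K\sum_{i\in\Lambda}m_i^2\le K\sigma^2 .
\]
Hence $\sum_i\E g_i=\sigma^{-2}\Var S_0\le K$.

Let $V_j=\sum_{i\le j,\,i\notin\Lambda}g_i$, let $V$ be the final value of this sum, and put $v=\E V\le K$. For $j\ge i$, part (1) gives $|\operatorname{Cov}(g_i,g_j)|\le K\rho^{j-i}\varepsilon^2\,\E g_i$. Thus
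\begin{equation}\label{eq:V}
 \Var V\le K\varepsilon^2 .
\end{equation}

Put $Z_i=\xi_i$ for $i\in\Lambda$ and $Z_i=Y_i$ otherwise. Then
\begin{equation}\label{eq:Z}
 \Bigl\|S-\E S_0-\sum_iZ_i\Bigr\|_2=\Bigl\|\sum_{i\in\Lambda}Y_i\Bigr\|_2\le K\sqrt k\,\varepsilon\sigma\le K\gamma\sigma .
\end{equation}
From the first index at which $V_j$ would exceed $v+1$ onwards, replace $Z_i$ and $g_i$ by zero for $i\notin\Lambda$. This rule is predictable. By \eqref{eq:V}, it has an effect with probability at most $K\varepsilon^2$.

For fixed real $t$, the variables
\[
 \Phi_j=\exp\Bigl(\frac{\mathrm it}{\sigma}\sum_{i\le j}Z_i+\frac{t^2}2V_j\Bigr)\prod_{i\in\Lambda,\ i>j}\widehat\eta_i(t/\sigma)
\]
are now bounded by $K_t$. Here $\widehat\eta_i$ is the characteristic function of $\eta_i$. Condition on $\mathcal F_{j-1}$. For $j\notin\Lambda$, Taylor's formula gives $|\E\Phi_j-\E\Phi_{j-1}|\le K_t\varepsilon\,\E g_j$. For $j\in\Lambda$, Lemma~\ref{lem:chain}(2) gives $|\E\Phi_j-\E\Phi_{j-1}|\le K_t/m_j$. Summing over $j$, and using \eqref{eq:V} and \eqref{eq:Z}, we obtain
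\[
 \Bigl|\,\bigl|\E e^{\mathrm itS/\sigma}\bigr|^2-e^{-vt^2}\prod_{i\in\Lambda}|\widehat\eta_i(t/\sigma)|^2\Bigr|\le K_t\gamma+o(1).
\]

Along a further subsequence, $v$ converges and each $\eta_i$, rescaled by $1/\sigma$, converges. The limits of the $\eta_i$ are unimodal, because their masses are monotone. By the theorems of Hodges--Lehmann and Wintner, the second term on the left converges to the characteristic function of a symmetric unimodal law. Now let $\gamma\to0$. The characteristic function of the given limit of $(S-S')/\sigma$ is a pointwise limit of characteristic functions of unimodal laws. By L\'evy's continuity theorem, that limit is unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Take a sequence of Frobenius parabolics with at most three blocks and with $\sigma\to\infty$, whose rescaled spectral laws converge. By \eqref{eq:G}, the law with generating function $G/|G|$ has the same rescaled limit, and its variance is at most $\sigma^2+\frac14$.

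By Lemma~\ref{lem:words}, this law is a mixture of at most four laws of the form $S-S'$. Pass to a subsequence along which the weights of the mixture converge. Each component with positive limiting weight has variance $O(\sigma^2)$. After passing to a further subsequence, Proposition~\ref{prop:limit} shows that each such component converges to a symmetric unimodal law. A mixture of symmetric unimodal laws is unimodal.
\end{proof}

\section{Remaining questions}\label{sec:questions}

Theorem~C excludes failures of unimodality that are visible on the scale of the standard deviation. It does not exclude an isolated reversal $h_j<h_{j+1}$. We conjecture that every Frobenius parabolic with three blocks has a unimodal spectrum. By Theorem~B, this would make four the answer to Coll's question.

The parabolics constructed for Theorem~A have many blocks, while Theorem~B controls the differences only on long stretches. It would be interesting to know which exact lists $(p_2,\ldots,p_\ell)$ occur with a bounded number of blocks. We have also made no attempt to find the smallest nonunimodal parabolic with four blocks.

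\end{document}
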